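\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\E{{\mathbf E}}
\def\Fbar{\overline{F}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{Sharp soundness bounds for the plane versus plane test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field with $q$ elements, and assign a polynomial of degree at most $d$ to each plane in $F^m$. The \emph{soundness problem} for the Raz--Safra test asks how often these polynomials must agree on common lines to force many of them to come from one polynomial on $F^m$. The threshold is known to be $\gtrsim 1/q$, and Bhangale and Richelson showed that it is $O(d/q)$. We prove that it has order exactly $1/q$ when $d \leq cq^{1/6}$, and that it is $O(\sqrt d/q)$ for all $d \leq cq$. We also give a subfield example which shows that the threshold exceeds $1/q$ for suitable $d$ much larger than $\sqrt q$, and that our second bound is sharp when $d$ is proportional to $q$. The proof treats the test as a Kakeya-type incidence problem in four dimensions.
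\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field with $q$ elements, of any characteristic, and let $m \geq 3$ and $1 \leq d < q$. We write $A \lesssim B$ or $A = O(B)$ if $A \leq CB$ for an absolute constant $C$. In particular, no constant depends on $m$.

\begin{definition}
A \emph{table} $T$ of degree $d$ assigns to each affine plane $\pi \subset F^m$ a polynomial $T_\pi$ on $\pi$ of degree at most $d$. Choose a uniformly random line $l$, and two independent uniformly random planes\footnote{Requiring the planes to be distinct changes $\eps(T)$ by $O(1/q)$, and does not affect Theorem \ref{main}.} $\pi,\pi'$ containing $l$. The \emph{acceptance probability} $\eps(T)$ is the probability that $T_\pi|_l = T_{\pi'}|_l$. The \emph{agreement} $a(T)$ is the maximum, over polynomials $g$ on $F^m$ of degree at most $d$, of the proportion of planes with $T_\pi = g|_\pi$.
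\end{definition}

This is the \emph{plane versus plane test}, introduced by Raz and Safra \cite{rs} to construct probabilistically checkable proofs with small error. Its \emph{soundness threshold} is the size which $\eps(T)$ must reach in order to force $a(T) \gtrsim \eps(T)$. A table built from unrelated polynomials on about $q^3$ random hyperplanes shows that a threshold valid for all $m$ is $\gtrsim 1/q$; see \cite[Section 1.1]{mz}, where determining the threshold is posed as an open problem.

Raz and Safra obtained an upper bound of the form $(md)^{O(1)} q^{-c}$, which Moshkovitz and Raz \cite{mr} improved, reaching the exponent $1/8$ in $q$. Later work treated the analogous test on $3$-spaces \cite{bdn}, \cite{mz}, and there is a parallel theory for lines \cite{as}, \cite{hkss}, \cite{dktz}. For planes the best previous result known to us is due to Bhangale and Richelson.

\begin{theorem}\label{br-thm}\cite{br}
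There is an absolute constant $C$ such that $\eps(T) \geq Cd/q$ implies $a(T) \gtrsim \eps(T)$.
\end{theorem}

This has the correct dependence on $q$ for fixed $d$, but leaves a gap of a factor $d$. When $d$ is proportional to $q$ it applies only if $\eps(T)$ is bounded below by a constant. Our main result closes the gap when $q$ is polynomially large in $d$, and improves Theorem \ref{br-thm} by a factor of $\sqrt d$ in general.

\begin{theorem}\label{main}
There are absolute constants $c, C > 0$ with the following property. Let $T$ be a table of degree $d$ on $F^m$, and suppose that either
\begin{itemize}
\item[(i)] $d \leq cq$ and $\eps(T) \geq C\sqrt d/q$, or
\item[(ii)] $d \leq cq^{1/6}$ and $\eps(T) \geq C/q$.
\end{itemize}
Then $a(T) \geq \eps(T)/16$.
\end{theorem}

One might expect from (ii) that the threshold is always of order $1/q$. This is false.

\begin{proposition}\label{prop}
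Let $q$ be a square and let $d$ divide $q-1$. For every $m \geq 3$ there is a table of degree $d$ with $\eps(T) \gtrsim d/q^{3/2}$ and $a(T) \lesssim 1/q$.
\end{proposition}

Thus the exponent $1/6$ in (ii) cannot be replaced by anything larger than $1/2$. If $d = (q-1)/t$ with $t$ fixed and large, and $q$ is a square, then (i) and Proposition \ref{prop} show that the threshold is $q^{-1/2}$ up to constants depending on $t$. We do not determine the threshold for degrees between $q^{1/6}$ and $o(q)$.

Our approach comes from Tao's paper \cite{tao} on Besicovitch sets in $F^4$. To see the connection, take $m=3$ and $d=1$. The affine functions on $F^3$ form a copy of $F^4$, and those which extend $T_\pi$ form a line whose direction is the equation of $\pi$. Two intersecting planes pass the test exactly when the corresponding lines meet. A table is therefore a family of about $q^3$ lines in $F^4$ with distinct directions, and $1/q$ is the same critical intersection probability that appears in \cite{tao}. The idea of that paper is to refine a configuration until many of its incidences lie on ruled varieties of low degree, and then to use the integrality of dimension, together with the presence of only one line per direction, to show that these varieties cannot carry so many incidences. We do this for the graphs of the $T_\pi$, which are surfaces in $F^4$, one over each plane. The part of Tao's three-regulus lemma is played by a ``two-ruling lemma'' (Lemma \ref{two}).

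Several other ingredients are borrowed. Interpolation followed by Hensel lifting was brought to low-degree testing by Arora and Sudan \cite{as} and developed in \cite{hkss}; algebraic and combinatorial methods are also combined in \cite{br}. Degree reduction by random sampling, and its use together with doubly ruled surfaces, is due to Guth and Katz \cite{gk1}, \cite{gk2}. Our passage to large $m$ uses plurality decoding from a fixed subspace, as in \cite{ikw}, \cite{bdn}, \cite{mz}, and a theorem of Friedl and Sudan \cite{fs}. We do not use Theorem \ref{br-thm}.

We fix notation in Section \ref{notation-sec} and prove Proposition \ref{prop} in Section \ref{counter-sec}. Sections \ref{algebra-sec} and \ref{comb-sec} contain the algebraic and combinatorial tools, and Section \ref{heuristic-sec} explains informally how they fit together. In Sections \ref{refine-sec} and \ref{bush-sec} we prove a structure theorem for tables on $F^3$, from which Theorem \ref{main} is deduced in Section \ref{high-sec}.

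\section{Incidence notation}\label{notation-sec}

Lines, planes and $3$-spaces are affine, and are denoted by $l$, $\pi$ and $\lambda$. Except in Sections \ref{counter-sec} and \ref{high-sec}, we work with a fixed table on $F^3$. This space has at most $2q^3$ planes. Each plane contains $q^2+q$ lines, and each line lies in $q+1$ planes. To say that a polynomial vanishes on a line or plane means that its restriction is the zero polynomial.

Two distinct planes are \emph{adjacent} if they meet in a line on which their table entries agree. Pairs of planes are always ordered. For a polynomial $g$ on $F^3$ of degree at most $d$ we put
$$ \Pi_g := \{ \pi : T_\pi = g|_\pi \}. $$
A non-zero polynomial of degree at most $d$ has at most $d$ linear factors. Hence
\begin{equation}\label{overlap}
|\Pi_g \cap \Pi_{g'}| \leq d \quad \text{if } g \neq g',
\end{equation}
and
\begin{equation}\label{outside}
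\text{a plane outside $\Pi_g$ is adjacent to at most $dq$ planes of $\Pi_g$.}
\end{equation}

We shall use polynomials $A(X,z)$, where $X = (X_1,X_2,X_3)$, with coefficients in $F$ or its algebraic closure $\Fbar$. The \emph{weighted degree} gives weight $1$ to each $X_i$ and weight $d$ to $z$. We write $A_z := \partial A/\partial z$.

\begin{definition}
The polynomial $A$ \emph{annihilates} $\pi$ if $A(X,T_\pi(X))$ vanishes on $\pi$. An adjacent pair $(\pi,\pi')$ is \emph{regular} for $A$ if $A$ annihilates both planes and $A_z(X,T_\pi(X))$ does not vanish on $\pi \cap \pi'$. In this case $\pi'$ is a \emph{regular partner} of $\pi$.
\end{definition}

If $(\pi,\pi')$ is regular, then exactly one irreducible factor of $A$ over $\Fbar$ vanishes on the graph of $T_\pi$ over $\pi \cap \pi'$. It is the only factor which annihilates $\pi$, and we call it the \emph{factor attached to $\pi$}. It has positive degree in $z$, and every regular partner of $\pi$ for $A$ is also a regular partner for this factor.

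\begin{definition}
A set $U$ of planes through a point $x$ is a \emph{coherent bush} if there is a non-zero homogeneous polynomial $H \in \Fbar[X]$ of degree at most $q/8$ such that two distinct planes of $U$ are adjacent whenever the direction $u$ of their common line has $H(u) \neq 0$.
\end{definition}

\section{The subfield example}\label{counter-sec}

Here we prove Proposition \ref{prop}. As with the Heisenberg example in the Kakeya problem (see \cite{mt}), the construction uses the subfield $G \subset F$ of order $r = \sqrt q$.

First let $m=3$. Since $\eps(T) \geq 1/(q+1)$ in this case, we may assume that $q$ is large. Let $V$ be the four-dimensional $G$-space of affine functions with coefficients in $G$, and fix $\omega \in F \setminus G$. Write the equation of a plane $\pi$ as $b + \omega b' = 0$ with $b,b' \in V$, and let $V_\pi$ be the $G$-span of $b,b'$. This depends only on $\pi$. It is two-dimensional except for $O(r^3)$ planes; we put $T_\pi = 0$ on these and disregard them.

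The equation of $\pi$ lies in the $F$-span of $V_\pi$, so a given space $V_\pi$ arises from at most $q+1$ planes. The non-zero elements of $V_\pi$ have non-zero, mutually proportional restrictions to $\pi$. Choose $L_\pi$ uniformly from the $q-1$ non-zero multiples of such a restriction, independently for each $\pi$, and set
$$ T_\pi := L_\pi^d. $$

Each $V_\pi$ contains $r+1$ of the $O(r^3)$ one-dimensional subspaces of $V$. By Cauchy--Schwarz there are $\gtrsim q^6/r$ triples consisting of two planes $\pi,\pi'$ and a one-dimensional subspace of $V_\pi \cap V_{\pi'}$. Only $O(q^4 r)$ of these have $V_\pi = V_{\pi'}$ or $\pi$ parallel to $\pi'$. So there are $\gtrsim q^6/r$ non-parallel pairs for which $V_\pi \cap V_{\pi'}$ contains some $b \neq 0$. For such a pair, $L_\pi$ and $L_{\pi'}$ are the restrictions of $\alpha b$ and $\alpha' b$, with $\alpha,\alpha'$ independent and uniform in $F^*$. The pair is adjacent if $\alpha^d = \alpha'^d$, which has probability $d/(q-1)$. Some choice of the $L_\pi$ therefore gives $\eps(T) \gtrsim d/q^{3/2}$.

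Now let $\pi \neq \pi'$ lie in $\Pi_g$. After homogenizing, $L_\pi^d$ and $L_{\pi'}^d$ agree on the projective line common to the two planes. The restrictions of $V_\pi + V_{\pi'}$ to this line thus span at most one dimension over $F$. It follows that $V_\pi + V_{\pi'} \neq V$, that is, $V_\pi \cap V_{\pi'} \neq 0$. Pairwise intersecting lines in a projective $3$-space over $G$ are concurrent or coplanar, so there are at most $r^2+r+1$ of them. Hence $|\Pi_g| \lesssim q^2$, and $a(T) \lesssim 1/q$.

For $m>3$, pull this table back by the coordinate projection $F^m \to F^3$ on each plane where the projection is injective. Put $T_\pi=0$ on the remaining planes, which form a proportion $O(1/q^2)$. With probability $\gtrsim 1$ both planes of the test project injectively, and then their images are distributed as in the test on $F^3$. This gives the bound on $\eps(T)$. A random plane which projects injectively is a random plane in the image of a random affine section $F^3 \to F^m$. Applying the three-dimensional result on each section gives $a(T) \lesssim 1/q$. \qed

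\section{Some algebraic geometry}\label{algebra-sec}

This section gives two ways to control the regular partners of a plane which pass through a given point. We use Hensel's lemma in its simplest form: if a polynomial in $z$ has coefficients in a power series ring over a field, then each simple root modulo the maximal ideal lifts uniquely to a root. We also use Weil's bound in the following form (see \cite{ap}): an irreducible curve of degree $\delta$ in $\Fbar^2$ has at most $q+1+\delta^2\sqrt q$ points\footnote{If the curve is not defined over $F$, its $F$-points lie on a distinct conjugate curve, and B\'ezout's theorem gives the bound $\delta^2$.} in $F^2$.

\begin{lemma}[Two-ruling lemma]\label{two}
Let $A \in \Fbar[X,z]$ be irreducible, of weighted degree at most $D$ and of degree $n \geq 2$ in $z$. Suppose that $D^3 \leq q$ and $n^4 \leq q$. Then a plane $\pi$ has at most $8q$ regular partners through any given point $x \in \pi$.
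\end{lemma}

The order $q$ cannot be improved. In odd characteristic the quadric $z^2 = b^2 - ay$, a cone over a regulus, contains the graphs $z = \pm(b+ta)$ over the planes $t^2a + 2tb + y = 0$, and graphs of opposite signs over distinct planes agree on the common line. Both rulings here lie over the same conic of planes. The point of the proof is that two rulings cannot lie over different curves of planes.

\begin{proof}
We may assume that $\pi$ has a regular partner, so that $A_z \neq 0$. Take coordinates $X=(a,b,y)$ with $x = 0$ and $\pi = \{y=0\}$. Apart from $\pi$ and $q$ other planes, the planes through $0$ are
$$ \pi_\gamma := \{ b = ua + sy \}, \qquad \gamma = (u,s). $$
We first find equations for the parameters of the regular partners. Put $\psi_0 := T_\pi(a,ua)$ and expand
$$ A(a,ua+sy,y,\psi_0+w) = \sum_{j,k} \alpha_{jk}(u,s,a)\, y^j w^k. $$
Here $\alpha_{00}=0$, $\deg_u \alpha_{jk} \leq D$ and $\deg_s \alpha_{jk} \leq j$. The polynomial $\beta(u,a) := \alpha_{01}$ is non-zero. Substituting $y = \beta^2 \tilde y$, $w = \beta \tilde w$ and dividing by $\beta^2$, we turn the equation $A=0$ into
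$$ \tilde w = - \sum_{(j,k) \neq (0,0),(0,1)} \alpha_{jk}\, \beta^{2j+k-2}\, \tilde y^j \tilde w^k. $$
Solving recursively, we obtain the root
$$ z = \psi_0 + \sum_{i \geq 1} \frac{N_i(u,s,a)}{\beta^{2i-1}}\, y^i, $$
where by induction $N_i$ is a polynomial with $\deg_u N_i \leq (2i-1)D$ and $\deg_s N_i \leq i$. Let $\psi$ be this series truncated after the term $y^d$.

Call $\gamma = (u,s) \in \Fbar^2$ \emph{admissible} if $\beta(u,\cdot) \neq 0$. Let $Z \subseteq \Fbar^2$ be the set where $N_i(u,s,\cdot) = 0$ for all $d < i \leq D$. If $\pi_\gamma$ is a regular partner, then $\gamma$ is admissible and the series above equals $T_{\pi_\gamma}$ by Hensel's lemma, so $\gamma \in Z$. Conversely, if $\gamma \in Z$ is admissible, then $A(a,ua+sy,y,\psi)$ has degree at most $D$ in $y$ and is divisible by $y^{D+1}$. So $\psi$ is a rational root of $A$ on $\pi_\gamma$.

Define a \emph{ruling} to be an irreducible curve $\Gamma \subseteq Z$ containing an admissible point. For a ruling, the variety
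$$ W_\Gamma := \{ (\gamma,X) \in \Gamma \times \Fbar^3 : X \in \pi_\gamma \} $$
is irreducible of dimension $3$. Its fibre over a generic $X$ is the intersection of $\Gamma$ with a generic line, and so has $\deg \Gamma$ points. The rational map $(\gamma,X) \mapsto (X,\psi(\gamma,X))$ has three-dimensional image in the irreducible hypersurface $\{A=0\}$, and is therefore dominant. Sets of dimension at most $2$ miss the fibres over a generic $X$. Consequently:
\begin{equation}\label{onto}
\begin{gathered}
\text{for generic $X$, the values of $\psi$ on the fibre of $W_\Gamma$ over $X$}\\
\text{are all defined, and include all $n$ distinct roots of $A(X,\cdot)$.}
\end{gathered}
\end{equation}

Let $\Gamma_1,\Gamma_2$ be rulings, possibly equal, and consider
$$ W := \{ (\gamma_1,\gamma_2,X) : \gamma_i \in \Gamma_i,\ \gamma_1 \neq \gamma_2,\ X \in \pi_{\gamma_1} \cap \pi_{\gamma_2} \}. $$
This is a line bundle over an open subset of $\Gamma_1 \times \Gamma_2$, so it is irreducible of dimension $3$. The function $\psi(\gamma_1,X) - \psi(\gamma_2,X)$ either vanishes identically on $W$, or has a zero set of dimension at most $2$. On the fibre over a generic $X$ it is thus either always zero or never zero.

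If $\Gamma_1 \neq \Gamma_2$, a generic $X$ lies on no plane common to the two rulings. Both alternatives then contradict \eqref{onto}, since $n \geq 2$. So there is at most one ruling $\Gamma$, and in particular $Z \neq \Fbar^2$. Now take $\Gamma_1 = \Gamma_2 = \Gamma$. The first alternative again contradicts \eqref{onto}, and the second gives $\deg \Gamma \leq n$. By Weil's bound, $\Gamma$ has at most $2q+1$ points in $F^2$.

Finally, $Z$ is defined by polynomials of bidegree at most $(2D^2,D)$ in $(u,s)$. Divide these by their greatest common divisor and apply B\'ezout's theorem on $\mathbf P^1 \times \mathbf P^1$ to two generic linear combinations. This shows that $Z$ has at most $4D^3$ isolated points. The number of regular partners through $x$ is therefore at most $q + (2q+1) + 4D^3 \leq 8q$.
\end{proof}

The next lemma places no restriction on the degree of $A$, but needs many planes through each line.

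\begin{lemma}[Common jets]\label{jet}
Let $A \in F[X,z]$, let $x \in \pi$, and let $0 \leq e \leq q/8$ be an integer. Let $U$ be a set of regular partners of $\pi$ through $x$. Suppose that for each $\pi' \in U$ the line $l = \pi \cap \pi'$ has these properties:
\begin{itemize}
\item[(a)] the restriction of $A_z(X,T_\pi)$ to $l$ has order at most $e$ at $x$;
\item[(b)] at least $2e$ regular partners of $\pi$ contain $l$.
\end{itemize}
Then $U$ is a coherent bush.
\end{lemma}

\begin{proof}
Assume that $U$ is non-empty. Take $x=0$, and let $\mathfrak m$ be the ideal of $x$.

Fix one of the lines $l$, and choose linear coordinates $(t,y_1,y_2)$ with $l = \{y_1=y_2=0\}$. By Hensel's lemma, $T_\pi|_l$ lifts to a root $\phi \in F(t)[[y_1,y_2]]$ of $A$. By uniqueness, $\phi$ restricts to the table entry on $\pi$ and on each regular partner containing $l$. The part $\phi_i$ of $\phi$ of degree $i$ in $(y_1,y_2)$ is thus a binary form whose values at $2e+1$ pairwise non-proportional vectors of $F^2$ lie in $F[t]$. For $i \leq 2e$, interpolation shows that its coefficients lie in $F[t]$. So $g_l := \phi_0 + \dots + \phi_{2e}$ is a polynomial. It satisfies $A(X,g_l) \in \mathfrak m^{2e+1}$, and it agrees modulo $\mathfrak m^{2e+1}$ with the table entry on $\pi$ and on each regular partner containing $l$.

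Write
$$ A(X,z) - A(X,z') = (z-z')B(X,z,z'), $$
so that $B(X,z,z) = A_z(X,z)$. For two of our lines $l,l'$ we have
$$ (g_l - g_{l'})\, B(X,g_l,g_{l'}) \in \mathfrak m^{2e+1}. $$
On $\pi$, the second factor is congruent to $A_z(X,T_\pi)$ modulo $\mathfrak m^{2e+1}$. By (a), its order at $x$ is at most $e$. Hence $g_l \equiv g_{l'}$ modulo $\mathfrak m^{e+1}$.

Let $J$ be any one of the $g_l$. We have shown that $T_{\pi'} \equiv J|_{\pi'}$ modulo $\mathfrak m^{e+1}$ for every $\pi' \in U$. Let $H$ be the lowest non-zero homogeneous part of $A_z(X,J)$; by (a) it has degree at most $e$. Suppose that $\pi_1,\pi_2 \in U$ meet in the line $\{tu : t \in F\}$, where $H(u) \neq 0$. On this line $B(X,T_{\pi_1},T_{\pi_2})$ is congruent to $A_z(X,J)$ modulo $t^{e+1}$, so it is non-zero. Its product with $T_{\pi_1} - T_{\pi_2}$ is zero, since $A$ annihilates both planes. Thus $\pi_1$ and $\pi_2$ are adjacent.
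\end{proof}

\section{Some combinatorics}\label{comb-sec}

The polynomials $A$ will be supplied by the following version of Guth--Katz degree reduction. Given a symmetric set $E$ of pairs, we call $\pi'$ an \emph{$E$-neighbour} of $\pi$ if $(\pi,\pi') \in E$.

\begin{lemma}[Degree reduction]\label{reduce}
There is an absolute constant $C_0$ such that the following holds. Let $E$ be a non-empty symmetric set of adjacent pairs in a set of $N$ planes, and put $\Delta := |E|/N$ and $k := N/\Delta$. Suppose that each plane has at most $M$ $E$-neighbours through any one of its lines, and that
\begin{equation}\label{hyp}
\Delta \geq C_0\, dk(M+k).
\end{equation}
Then there is $A \in F[X,z]$ of weighted degree $O(dk)$ for which at least $|E|/8$ pairs of $E$ are regular.
\end{lemma}

\begin{proof}
Repeatedly delete planes with fewer than $\Delta/4$ remaining $E$-neighbours. At least $|E|/2$ pairs survive. Put $D := \lceil 10^4 dk \rceil$ and $p := 32D/\Delta$; by \eqref{hyp} we have $pM \leq 1$. Select each surviving plane independently with probability $p$.

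Let $\pi$ be a surviving plane. A line of $\pi$ lying in $j \leq M$ surviving $E$-neighbours lies in a selected one with probability at least $pj/2$, and these events are independent for different lines. The number of lines for which this happens has mean at least $p\Delta/8 = 4D$, and variance at most its mean. Call $\pi$ \emph{successful} if this number exceeds $D$. By Chebyshev's inequality this has probability at least $0.99$. By Markov's inequality we can fix a selection of at most $2pN = 64Dk$ planes for which at least $|E|/4$ pairs of $E$ consist of successful planes.

Annihilating a plane imposes at most $\binom{D+2}{2} \leq D^2$ linear conditions on a polynomial of weighted degree at most $D$. The number of available monomials is at least $D^4/(96d) > 64D^3k$. So some non-zero $A$ annihilates every selected plane. If $\pi$ is successful, then $A(X,T_\pi)$ has degree at most $D$ and vanishes on more than $D$ lines, so $A$ annihilates $\pi$. This remains true when we replace $A$ by its squarefree part.

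It remains to discard the irregular pairs of successful planes. Let $(\pi,\pi')$ be one, with common line $l$. Differentiate the identities $A(X,T_\pi)=0$ and $A(X,T_{\pi'})=0$ along their respective planes. Since $A_z$ vanishes on the graph over $l$, and the directions of the two planes span $F^3$, all four partial derivatives of $A$ vanish on this graph.

Call an annihilated plane \emph{singular} if all four partial derivatives vanish on its whole graph. Since $A$ is squarefree and $F$ is perfect, no irreducible factor of $A$ over $\Fbar$ divides all four derivatives. So some $\Fbar$-linear combination $B$ of them is coprime to $A$. The resultant of $A$ and $B$ in $z$ (or $A$ itself, if it does not involve $z$) is a non-zero polynomial in $X$ of degree at most $2D^2/d$ which vanishes on every singular plane. Singular planes therefore occur in $O(dk^2N)$ pairs. On any other annihilated plane, the common lines of its irregular pairs number at most $D$. In total we discard $O(dk(M+k)N)$ pairs, which is at most $|E|/8$ if $C_0$ is large.
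\end{proof}

A first application is to sets in which adjacency is dense.

\begin{corollary}\label{dense}
Let $0 < \gamma \leq 1$, and let $d/q$ be sufficiently small depending on $\gamma$. If a set $\Pi$ of $N \geq q^2$ planes contains at least $\gamma N^2$ adjacent pairs, then $|\Pi \cap \Pi_g| \geq \gamma N/16$ for some $g$.
\end{corollary}

\begin{proof}
Lemma \ref{reduce} applies with $M=q$ and $k \leq 1/\gamma$. It gives $A$ of weighted degree $D \leq \gamma q/32$, with at least $\gamma N^2/8$ regular pairs. Call a zero $(x,v) \in F^4$ of $A$ \emph{simple} if $A_z(x,v) \neq 0$, and \emph{popular} if it lies on the graphs of more than $D$ annihilated planes of $\Pi$. The two graphs of a regular pair share at least $q/2$ simple points. So at most $Nq^2D/(q/2) \leq \gamma N^2/16$ regular pairs fail to share a point which is both simple and popular.

At such a point $(x,v)$, lift $v$ to a power series root of $A$ centred at $x$, and let $g$ be its truncation to degree $d$. By uniqueness, every annihilated plane whose graph contains $(x,v)$ lies in $\Pi_g$. Then $A(X,g)$ vanishes on more than $D$ planes, so $z-g$ divides $A$.

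Some plane $\pi$ shares simple popular points with at least $\gamma N/16$ regular partners. Each resulting $z-g$ is the factor attached to $\pi$, so all these partners lie in the same $\Pi_g$.
\end{proof}

We also need two facts about planes through a point.

\begin{lemma}\label{bush}
Let $S$ be a set of planes through $x$.
\begin{itemize}
\item[(a)] At most $2q|S|$ pairs of distinct planes of $S$ meet in a line which lies in more than $2|S|^{1/2}$ planes of $S$.
\item[(b)] If $S$ is a coherent bush, it contains at least $\frac12|S|^2 - 3q|S|$ adjacent pairs.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $S$ is non-empty. Two lines through $x$ lie in only one plane, so any $j$ of them have at most $|S| + \binom j2$ incidences with $S$. Taking $j = \lceil |S|^{1/2} \rceil$ shows that there are fewer than $|S|^{1/2}$ lines as in (a). These lines then have at most $2|S|$ incidences, each of which gives at most $q$ pairs.

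For (b), let $\nu(u)$ count the planes of $S$ containing the direction $u$. Summing over the $q^2+q+1$ directions gives $\sum \nu(u) = (q+1)|S|$ and $\sum \nu(u)^2 = |S|^2 + q|S|$. The mean $\bar\nu$ is therefore at most $|S|/q$, and $\sum (\nu(u) - \bar\nu)^2 \leq q|S|$. The form $H$ vanishes on at most $(q+1)\deg H \leq q^2/4$ directions, so
$$ \sum_{u : H(u)=0} \nu(u)^2 \leq 2 \cdot \frac{q^2}{4}\, \bar\nu^2 + 2q|S| \leq \frac12 |S|^2 + 2q|S|. $$
This bounds the number of non-adjacent pairs of distinct planes, and (b) follows.
\end{proof}

\section{A heuristic outline of Theorem \ref{main}}\label{heuristic-sec}

This section is only motivation, and is not used in the proof.

Suppose that $m=3$ and that the test accepts with probability $K/q$, in a uniform way. A plane $\pi$ then has about $Kq^2$ neighbours, with $Kq$ through each of its points and $K$ through each of its lines. Two neighbours usually meet $\pi$ in a common point. If the neighbours through each point form a coherent bush, then most pairs of neighbours are adjacent, and Corollary \ref{dense} gives a polynomial.

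Degree reduction applied to the whole table gives a hypersurface of weighted degree about $dq/K$. For $K$ much larger than $d$ this is less than $q$, and most points on the graphs are simple; this is the range of Theorem \ref{br-thm}. For smaller $K$ every $F$-point may be singular. However, $A_z$ typically has order only $d/K$ at a point of a line, and Lemma \ref{jet} applies once the $K$ planes through the line outnumber this order. This is the condition $K \gtrsim \sqrt d$.

For constant $K$ we work at one point $x$ at a time. Non-adjacent planes agree at no more than $d$ points, so about $dq$ planes through $x$ share the value $T_\pi(x)$. Among these, adjacency has density about $K/d$, and degree reduction gives a hypersurface of weighted degree $O(d^2)$. By Lemma \ref{two}, a component which is not the graph of a rational function supplies only $O(q)$ neighbours to each plane, whereas we have $Kq$. The graph of a rational function gives a coherent bush.

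\section{Preliminary refinements}\label{refine-sec}

From now on we assume that $d \leq cq$ in case (i) and $d \leq cq^{1/6}$ in case (ii), with $c$ sufficiently small; in particular $q$ is large. We set
$$ \theta := \sqrt d/q \ \text{ in case (i)}, \qquad \theta := 1/q \ \text{ in case (ii)}. $$

Consider any table on $F^3$. Call $g$ \emph{rich} if $|\Pi_g| \geq q^2$. By \eqref{overlap}, any $5q$ rich polynomials would account for at least $5q^3 - \binom{5q}{2} d > 2q^3$ planes. So there are fewer than $5q$ of them, and a second use of \eqref{overlap} gives
\begin{equation}\label{rich-sum}
\sum_{g \text{ rich}} |\Pi_g| \leq 4q^3.
\end{equation}
Call an adjacent pair \emph{stray} if it is not contained in $\Pi_g$ for any rich $g$, and let $E$ be the set of stray pairs.

\begin{proposition}\label{stray}
We have $|E| \lesssim \theta q^6$.
\end{proposition}

Before proving this we record the consequence that we need.

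\begin{corollary}[Structure of tables on $F^3$]\label{label}
One can label each plane $\pi \subset F^3$ by a polynomial on $F^3$ of degree at most $d$ which extends $T_\pi$, in such a way that only $O(\theta q^6)$ adjacent pairs have different labels.
\end{corollary}

\begin{proof}
Use a rich extension where one exists, and any extension otherwise. If an adjacent pair with different labels is not stray, then it lies in $\Pi_g$ for a rich $g$, and one of its members also lies in $\Pi_{g'}$ for a rich $g' \neq g$. By \eqref{overlap} and \eqref{rich-sum} there are $O(dq^4) = O(q^5)$ such pairs.
\end{proof}

Write $|E| = Kq^5$. To prove Proposition \ref{stray}, we assume for contradiction that $K \geq C_1 \theta q$, where $C_1$ is a sufficiently large absolute constant. The next lemma reduces our task to the construction of coherent bushes. Its proof examines the neighbours of a single plane, the analogue of a hairbrush in the sense of Wolff \cite{wolff}.

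\begin{lemma}\label{hairbrush}
For each plane $\pi$ and each $x \in \pi$, let $U(\pi,x)$ be a possibly empty coherent bush at $x$ consisting of $E$-neighbours of $\pi$. Then
$$ \sum_\pi \sum_{x \in \pi} |U(\pi,x)| < \frac{q|E|}{128}. $$
\end{lemma}

\begin{proof}
Suppose not. Let $\Pi(\pi)$ be the set of $E$-neighbours of $\pi$. Since $\sum_\pi (|\Pi(\pi)| + Kq^2/2) \leq 2|E|$, some plane $\pi$ has
$$ \sigma := \sum_{x \in \pi} |U(\pi,x)| \geq \frac{q}{256} \Big( |\Pi(\pi)| + \frac{Kq^2}{2} \Big). $$
In particular $\sigma \geq 16q^3$. Also $\sigma \leq q|\Pi(\pi)|$, so $|\Pi(\pi)| \gtrsim Kq^2$.

At most $q|U(\pi,x)|$ pairs in $U(\pi,x)$ have their common line inside $\pi$. Any other pair of distinct planes $\pi_1,\pi_2 \in U(\pi,x)$ determines $x$, as the only point of $\pi \cap \pi_1 \cap \pi_2$. By Lemma \ref{bush}(b) and Cauchy--Schwarz, the number of adjacent pairs in $\Pi(\pi)$ is at least
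$$ \sum_{x \in \pi} \Big( \frac12 |U(\pi,x)|^2 - 4q|U(\pi,x)| \Big) \geq \frac{\sigma^2}{2q^2} - 4q\sigma \geq \frac{\sigma^2}{4q^2} \geq 2^{-18} |\Pi(\pi)|^2. $$
Corollary \ref{dense} gives $g$ with $|\Pi(\pi) \cap \Pi_g| \gtrsim Kq^2$, and this is at least $q^2$ when $C_1$ is large. So $g$ is rich, and $\pi \in \Pi_g$ by \eqref{outside}. But then $\Pi_g$ contains a stray pair, which is absurd.
\end{proof}

\section{Construction of coherent bushes}\label{bush-sec}

We complete the proof of Proposition \ref{stray} by constructing bushes which violate Lemma \ref{hairbrush}.

\medskip
{\bf Case (i): $d \leq cq$ and $K \geq C_1\sqrt d$.}
Apply Lemma \ref{reduce} to $E$ and the set of all planes, with $M = q$. Here $\Delta \geq Kq^2/2$ and $k \leq 4q/K$, so $dk(M+k) \lesssim dq^2/K$ and \eqref{hyp} holds. We obtain $A$ of weighted degree $D \lesssim dq/K$ for which at least $|E|/8$ pairs of $E$ are regular. Put
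$$ e := \lfloor 2D/q \rfloor \lesssim d/K \leq K/C_1^2. $$
Note that $e \leq q/8$.

Discard a regular pair $(\pi,\pi')$ if fewer than $2e$ regular partners of $\pi$ contain $\pi \cap \pi'$. This removes at most $2e(q^2+q) \cdot 2q^3 \leq |E|/16$ pairs. For each remaining pair, the restriction of $A_z(X,T_\pi)$ to $\pi \cap \pi'$ is non-zero and has degree at most $D$. It has order greater than $e$ at no more than $D/(e+1) < q/2$ points. For every other point $x$ of the line, place $\pi'$ in $U(\pi,x)$.

By Lemma \ref{jet}, each $U(\pi,x)$ is a coherent bush. Their total size is at least $q|E|/32$, contradicting Lemma \ref{hairbrush}.

\medskip
{\bf Case (ii): $d \leq cq^{1/6}$ and $K \geq C_1$.}
Delete all planes which lie in a set $\Pi_g$ of size at least $dq^2$, and let $\Pi_1$ be the set of planes that remain. By \eqref{rich-sum} there are at most $4q/d$ such $g$. By \eqref{outside}, each of the sets $\Pi_g$ meets at most $4dq^4$ stray pairs. So $\Pi_1$ contains at least $|E| - 16q^5 \geq |E|/2$ stray pairs. By \eqref{rich-sum} it contains at most $|E| + 4dq^5$ adjacent pairs in all.

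For $x \in F^3$ and $v \in F$, define the \emph{class}
$$ S_{x,v} := \{ \pi \in \Pi_1 : x \in \pi,\ T_\pi(x) = v \}. $$
Sums over classes will be indexed by $(x,v)$. An adjacent pair in $\Pi_1$ lies in exactly $q$ classes, and any other pair of distinct planes lies in at most $d$. Hence
\begin{equation}\label{moments}
\sum_S |S| \leq 2q^5, \qquad \sum_S |S|^2 \leq q|E| + 10dq^6 \leq 2dq|E|.
\end{equation}
Let $E_S$ be the set of stray pairs in $S$ whose common line lies in at most $2|S|^{1/2}$ planes of $S$. By Lemma \ref{bush}(a),
$$ \sum_S |E_S| \geq q|E|/2 - 4q^6 \geq q|E|/4. $$
Call a non-empty class \emph{good} if
$$ |E_S| \geq \frac{Kq|S|}{32} \quad \text{and} \quad |E_S| \geq \frac{|S|^2}{32d}. $$
By \eqref{moments} the other classes contribute at most $q|E|/8$, so
\begin{equation}\label{good}
\sum_{S \text{ good}} |E_S| \geq q|E|/8.
\end{equation}

Fix a good class $S = S_{x,v}$, and apply Lemma \ref{reduce} to $E_S$. We have $\Delta \geq q$ and $k \leq 32d$, and we may take $M = 2(k\Delta)^{1/2}$. Condition \eqref{hyp} holds once $\Delta \geq 16C_0^2d^2k^3$, which follows from $d \leq cq^{1/6}$. We obtain a polynomial of weighted degree $D = O(d^2)$, and hence of degree $O(d)$ in $z$, for which at least $|E_S|/8$ pairs of $E_S$ are regular.

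Since $c$ is small, Lemma \ref{two} applies to every irreducible factor of degree at least $2$ in $z$. So there are at most $8q|S| \leq |E_S|/16$ regular pairs $(\pi,\pi') \in E_S$ for which the factor attached to $\pi$ has degree at least $2$ in $z$. For each of the other regular pairs in $E_S$, place $\pi'$ in $U(\pi,x)$.

If $U(\pi,x)$ is non-empty, the factor attached to $\pi$ has the form $Q(X)z - P(X)$, with $Q \neq 0$ and $\deg Q \leq D \leq q/8$. This factor annihilates all planes of $U(\pi,x)$. Two of these planes are therefore adjacent unless $Q$ vanishes on their common line. Taking $H$ to be the lowest non-zero homogeneous part of $Q(x+X)$, we see that $U(\pi,x)$ is a coherent bush.

By \eqref{good} these bushes have total size at least $q|E|/128$. This contradicts Lemma \ref{hairbrush}, and Proposition \ref{stray} is proved. \qed

\section{Passage to higher dimensions}\label{high-sec}

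We now deduce Theorem \ref{main} from Corollary \ref{label}. We need the following special case of a theorem of Friedl and Sudan.

\begin{theorem}\label{fs-thm}\cite[Section 1.2]{fs}
Suppose that $d/q$ is at most a sufficiently small absolute constant. Let $f : F^m \to F$, and for $x,v \in F^m$ let $P_{x,v}$ be a univariate polynomial of degree at most $d$. Suppose that $P_{x,v}(t) \neq f(x+tv)$ with probability $\tau \leq 1/16$, for uniformly random $x,v,t$. Then $f$ differs from some polynomial of degree at most $d$ on a proportion at most $2\tau$ of $F^m$.
\end{theorem}

We also need two standard variance bounds.

\begin{lemma}\label{var}
\begin{itemize}
\item[(a)] If a set has density $\delta$ among the planes through a line $l$, then its density among those planes inside a random $3$-space $\lambda \supset l$ has variance at most $\delta/q$.
\item[(b)] If a set has density $\rho$ among all planes of $F^m$, then its density among the planes through a random line has variance $O(\rho/q)$.
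\end{itemize}
\end{lemma}

\begin{proof}
For (a), choose two planes independently from the $q+1$ planes between $l$ and $\lambda$. They coincide with probability $1/(q+1)$, and otherwise form a uniformly random pair of distinct planes through $l$. The second moment is thus at most $\delta^2 + \delta/q$.

For (b), we must show that the walk plane--line--plane has second eigenvalue $O(1/q)$. It has the same non-zero eigenvalues as the walk line--plane--line. This walk and the walk line--point--line both move, with probability $1-O(1/q)$, to a uniformly random line meeting the current line in one point. So they differ by $O(1/q)$ in operator norm. Finally, the latter walk has the same non-zero eigenvalues as the walk point--line--point, whose second eigenvalue is at most $1/q$.
\end{proof}

Let $T$ be a table on $F^m$ with $\eps := \eps(T) \geq C\theta$. Apply Corollary \ref{label} in each $3$-space $\lambda$, and write $g_\lambda(\pi)$ for the label of $\pi \subset \lambda$. For a polynomial $g$ on $\lambda$, let $\rho_\lambda(g)$ be the proportion of planes in $\lambda$ with label $g$, and let $\rho_{\lambda,l}(g)$ be the proportion among those containing $l$.

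Let $s=(l,h)$, where $h$ is a polynomial of degree at most $d$ on the line $l$. Let $\Pi(s)$ be the set of planes $\pi \supset l$ with $T_\pi|_l = h$, and let $\delta_s$ be its density among the planes through $l$. Then
$$ \eps = \E_l \sum_h \delta_s^2. $$
In the next formulae $g$ and $g'$ range over polynomials which restrict to $h$ on $l$. The density of $\Pi(s)$ inside $\lambda \supset l$ is $\delta_{s,\lambda} := \sum_g \rho_{\lambda,l}(g)$. Define
\begin{align*}
R_1(s) &:= \E_\lambda\, (\delta_{s,\lambda} - \delta_s)^2, \\
R_2(s) &:= \E_\lambda \sum_{g \neq g'} \rho_{\lambda,l}(g)\, \rho_{\lambda,l}(g'), \\
R_3(s) &:= \E_\lambda \sum_g \big(\rho_{\lambda,l}(g) - \rho_\lambda(g)\big)^2, \\
R_4(s) &:= \E_{\pi,\lambda,\lambda'} \sum_{g|_\pi \neq g'|_\pi} \rho_\lambda(g)\, \rho_{\lambda'}(g').
\end{align*}
In the first three, $\lambda$ is a random $3$-space containing $l$. In the last, $\pi$ is a random plane containing $l$, and $\lambda,\lambda'$ are independent random $3$-spaces containing $\pi$.

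We claim that $\E_l \sum_h R_i(s) \lesssim \theta$ for each $i$. For $i=1$ this is Lemma \ref{var}(a), for $i=2$ it is Corollary \ref{label}, and for $i=3$ it is Lemma \ref{var}(b) applied in each $\lambda$. For $i=4$, choose $\pi,\lambda,\lambda'$ first and $l \subset \pi$ last. Two distinct polynomials on $\pi$ agree on $l$ with probability at most $d/q^2 \leq 1/q$, which proves the claim.

Let $\eta>0$ be a small absolute constant. Call $s$ \emph{stable} if $\delta_s > 0$ and $\sum_i R_i(s) \leq \eta \delta_s^2$. If $C$ is large depending on $\eta$, then
\begin{equation}\label{stable}
\E_l \sum_{h :\, s \text{ stable}} \delta_s^2 \geq \eps - O(\theta/\eta) \geq \eps/2.
\end{equation}

Say that a polynomial $g$ on $F^m$ of degree at most $d$ \emph{governs} $\pi$ if $g_\lambda(\pi) = g|_\lambda$ for more than two thirds of the $3$-spaces $\lambda \supset \pi$. In that case $T_\pi = g|_\pi$. Two polynomials governing the same plane agree on a third of the points outside it, so they are equal by the Schwartz--Zippel lemma.

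\begin{lemma}\label{govern}
If $s$ is stable, then a single polynomial governs at least half of the planes in $\Pi(s)$.
\end{lemma}

\begin{proof}
Write $s = (l,h)$ and $\delta = \delta_s$. For each $\lambda \supset l$, let $G_\lambda$ maximize $\rho_{\lambda,l}(g)$ among the polynomials $g$ of degree at most $d$ restricting to $h$, and let $\sigma_\lambda$ be the maximum. Call $\lambda$ \emph{typical} if
$$ |\delta_{s,\lambda} - \delta|, \qquad \delta_{s,\lambda} - \sigma_\lambda, \qquad |\sigma_\lambda - \rho_\lambda(G_\lambda)| $$
are all at most $\delta/100$. The sum in $R_2$ is at least $\delta_{s,\lambda}(\delta_{s,\lambda} - \sigma_\lambda)$. So the bounds on $R_1,R_2,R_3$ and Markov's inequality show that $\lambda$ is typical with probability $1-O(\eta)$. For typical $\lambda$ we have $\sigma_\lambda \geq 0.98\,\delta$ and $\rho_\lambda(G_\lambda) \geq \delta/2$. The bound on $R_4$ now gives
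\begin{equation}\label{consistent}
\mathbf P_{\pi,\lambda,\lambda'} \big( G_\lambda|_\pi \neq G_{\lambda'}|_\pi \big) \lesssim \eta.
\end{equation}

For $y \notin l$, let $f(y)$ be a most frequent value of $G_\lambda(y)$ among the $3$-spaces containing $l$ and $y$. Put $f=h$ on $l$. By \eqref{consistent}, $f(y) = G_\lambda(y)$ for all but a proportion $O(\eta)$ of the pairs $(\lambda,y)$ with $\lambda \supset l$ and $y \in \lambda \setminus l$.

For random $x,v \in F^m$, the set $\{x+tv : t \in F\}$ is a line skew to $l$ with probability $1-O(1/q)$. When this happens, let $\lambda$ be the span of the two lines and set $P_{x,v}(t) := G_\lambda(x+tv)$. Otherwise set $P_{x,v} := 0$. In the skew case the pair $(\lambda, x+tv)$ is uniformly distributed among the pairs above, by symmetry. Thus Theorem \ref{fs-thm} applies with $\tau \lesssim \eta + 1/q$, and gives a polynomial $g$ which agrees with $f$ outside a set of density $O(\eta+1/q)$.

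Distinct polynomials of degree at most $d$ on $\lambda$ differ on at least half of $\lambda \setminus l$. Hence, with probability $1-O(\eta+1/q)$, the $3$-space $\lambda$ is typical and $G_\lambda = g|_\lambda$. For small $\eta$ and $c$ it follows that $g|_l = h$ and
$$ \E_\lambda\, \rho_{\lambda,l}(g|_\lambda) \geq \tfrac56 \delta. $$
In other words, for a random $\pi \in \Pi(s)$ and a random $\lambda \supset \pi$, we have $g_\lambda(\pi) = g|_\lambda$ with probability at least $5/6$. By Markov's inequality, $g$ governs at least half of $\Pi(s)$.
\end{proof}

Let $\mu_g$ be the proportion of all planes governed by $g$, so that $\sum_g \mu_g \leq 1$ and $\mu_g \leq a(T)$. By \eqref{stable} and Lemma \ref{govern}, the two planes chosen by the test are governed by the same polynomial with probability at least $\eps/8$. By Lemma \ref{var}(b), this probability is at most
$$ \sum_g \big( \mu_g^2 + O(\mu_g/q) \big) \leq a(T) + O(1/q). $$
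Since $\eps \geq C/q$, we conclude that $a(T) \geq \eps/16$. This proves Theorem \ref{main}. \qed

\section{Remarks}\label{remarks-sec}

The exponent $1/6$ comes from the $4D^3$ isolated points in Lemma \ref{two}, where $D$ is of order $d^2$, and we do not expect it to be optimal. The known examples are consistent with the bound $O(1/q + d/q^{3/2})$ for the threshold throughout the range $d \leq cq$. Theorem \ref{main} establishes this bound at both ends of the range, and it would be interesting to know whether it holds in between.

The example in Section \ref{counter-sec} depends on a subfield. Over prime fields the threshold may be of order $1/q$ for all $d \leq cq$. Our arguments apply equally to all finite fields, so a proof of this would need a further idea.

\end{document}
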